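\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Jcn}{J^{\mathrm{cn}}}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{On the homotopy fiber of the inclusion of the octonionic almost complex structures on the six sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The octonions provide a family of almost complex structures on $S^6$ parametrized by $\RP^7$. Ferlengez, Granja and Milivojevi\'c proved that the homotopy fiber of its inclusion into the space of all orientation-compatible almost complex structures is a path component of $\Omega^7S^7$. We give a short proof, in which the inclusion is replaced by a fibration whose fiber is visibly the product of this component with a vector space. The same fibration shows that $\RP^7$ splits off as a factor, up to weak homotopy equivalence.
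\end{abstract}

\maketitle

\section{Introduction}

This note concerns the space $\JJ(S^6)$ of orthogonal almost complex structures on the round six--sphere which induce a given orientation. We regard $S^6$ as the set of imaginary octonions of length one, oriented by the canonical structure $\Jcn_p(v)=pv$. Thus $\JJ(S^6)$ is the space of continuous sections of the twistor bundle $Z\to S^6$, whose fiber $Z_p$ consists of the orthogonal complex structures on $T_pS^6=\langle 1,p\rangle^\perp$ inducing the orientation.

Every unit octonion $x$ gives such a section, by the formula
$$
J^x_p(v)=(p(vx))\overline x .
$$
We have $J^1=\Jcn$ and $J^{-x}=J^x$, and so there is a map
$$
j\colon \RP^7\to \JJ(S^6),\qquad [x]\mapsto J^x .
$$
It is an embedding onto the orbit $SO(7)/G_2$ of $\Jcn$ (see Proposition \ref{orbit}).

Our purpose is to give a simple proof of the theorem of Ferlengez, Granja and Milivojevi\'c \cite[Theorem 3.6]{FGM} that the homotopy fiber of $j$ is a path component of $\Omega^7S^7$. Their argument has two parts. The first presents $Z$ as a circle quotient of $S^6\times S^7$. They attribute the underlying description of $Z_p$ to Battaglia, and reprove it using quaternion coordinates and a Chern class computation of the self-intersection of $\CP^2$ in a Grassmannian. The second compares $\RP^7$ and $\JJ(S^6)$ over $\CP^3$ through $3\times 3$ diagrams of fiber sequences, and lifts an explicit loop in order to recognize a generator of $\pi_1\Omega^6S^7$. The circle quotient was later extended to other six--manifolds in \cite{GM}.

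We use the same circle quotient, but obtain it from the eigenspaces of two commuting involutions of $\R^8$. The main change is in the second part. We thicken $\RP^7$ to the space of maps from the seven--ball to $\RP^7$. This turns $j$ into a fibration, and we write down a homeomorphism from $\Map(S^6,\R)\times\Omega^7_0S^7$ to its fiber. No exact sequences or diagrams of fiber sequences enter the proof. As in \cite{FGM}, the one numerical input is the degree of the polar coordinate map of $S^7$.

The proof consists of Proposition \ref{circle} and Lemmas \ref{fibration} and \ref{fiber}. We then deduce a product decomposition of $\JJ(S^6)$, which we have not found in the literature and which recovers the homotopy groups computed in \cite{FGM}.

\subsection*{Notation and conventions}
Mapping spaces carry the compact-open topology, which for the spaces considered here is the topology of uniform convergence. Angle brackets denote the inner product or the real span, as the context indicates. A fibration is a map with the homotopy lifting property for all spaces. We use three standard facts.
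\begin{enumerate}
\item[(a)] The orbit map of a free circle action on a closed manifold is a principal bundle \cite[Theorem II.5.8]{Br}.
\item[(b)] A fiber bundle with paracompact Hausdorff base is a fibration \cite[Corollary 2.7.14]{Sp}.
\item[(c)] The fibers of a fibration are homotopy equivalent to its homotopy fibers \cite[Proposition 4.65]{Ha}, and precomposing a map with a homotopy equivalence does not change the homotopy type of its homotopy fibers.
\end{enumerate}

\section{Complex structures on $T_pS^6$}

Write $L_x$ and $R_x$ for left and right multiplication by $x$ in the octonions $\OO$. We need only the following properties \cite[Chapter 6]{CS}. If $|x|=1$, then $L_x$ and $R_x$ are isometries and $R_x^{-1}=R_{\overline x}$. If $u$ and $v$ are imaginary, then
\begin{equation}\label{clifford}
L_uL_v+L_vL_u=-2\langle u,v\rangle .
\end{equation}
In particular $L_p^2=-1$ for $p\in S^6$. Setting $e^{\alpha p}=\cos\alpha+p\sin\alpha$, we therefore have
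\begin{equation}\label{exp}
e^{\alpha p}(e^{\beta p}x)=e^{(\alpha+\beta)p}x \qquad (\alpha,\beta\in\R,\ x\in\OO).
\end{equation}

For $x\in S^7$, the isometry $R_x$ carries $T_pS^6$ onto $\langle x,px\rangle^\perp$, which is invariant under $L_p$. So $J^x_p=R_x^{-1}L_pR_x$ is an orthogonal complex structure on $T_pS^6$, characterized by
\begin{equation}\label{defJ}
(J^x_pv)x=p(vx)\qquad (v\in T_pS^6).
\end{equation}
It induces the same orientation as $J^1_p$, because $S^7$ is connected.

The next statement is known: see \cite[Propositions 2.1 and 3.1]{FGM}, as well as \cite[Section 2]{ACFH} for \eqref{defJ} in the language of spinors and \cite{Da} for the circles of octonionic structures through a point of $Z$. We prove it by the familiar device of splitting a Clifford module under commuting involutions.

\begin{prop}\label{circle}
The map
$$
q\colon S^6\times\RP^7\to Z,\qquad (p,[x])\mapsto J^x_p
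$$
is a principal $\R/\pi\Z$-bundle for the action $\alpha\cdot(p,[x])=(p,[e^{\alpha p}x])$.
\end{prop}

\begin{proof}
Let $J\in Z_p$, and choose orthonormal vectors $a,Ja,b,Jb$ in $T_pS^6$. An element of $Z_p$ which agrees with $J$ on $a$ and $b$ agrees with it on the span of these four vectors, and then, by orientation, on the remaining plane. Hence \eqref{clifford} and \eqref{defJ} show that $J^x_p=J$ if and only if $x$ is fixed by both
$$
A=L_pL_{Ja}L_a\qquad\text{and}\qquad B=L_pL_{Jb}L_b .
$$
The five operators $L_p,L_a,L_{Ja},L_b,L_{Jb}$ square to $-1$ and anticommute in pairs. So each of $A,B$ commutes with its own three factors and anticommutes with the other two operators, and $A^2=B^2=1$, $AB=BA$.

Now $L_a$ commutes with $A$ and anticommutes with $B$, while $L_b$ does the opposite. The four joint eigenspaces of $A$ and $B$ in $\OO$ are therefore isomorphic, and each is a plane. The fixed plane is preserved by $L_p$, so it equals $\langle x,px\rangle$ for any unit vector $x$ in it. Thus $q^{-1}(J)$ is exactly one orbit.

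The action is free, and $q$ induces a continuous bijection from its compact orbit space to the Hausdorff space $Z$. This is a homeomorphism, and (a) applies.
\end{proof}

\section{Almost complex structures on $S^6$ and maps of the ball}

Let $D^7$ be the closed unit ball in the imaginary octonions. We write its points as $tp$, with $0\le t\le1$ and $p\in S^6$. Put $E=\Map(D^7,\RP^7)$ and define
$$
\rho\colon E\to\JJ(S^6),\qquad \rho(u)_p=q(p,u(p)).
$$
The inclusion $c\colon\RP^7\to E$ of the constant maps is a homotopy equivalence, and $\rho\circ c=j$.

\begin{lemma}\label{fibration}
The map $\rho$ is a surjective fibration. In particular, $\JJ(S^6)$ is path connected.
\end{lemma}

\begin{proof}
A homotopy lifting problem for $\rho$ consists of a map $X\times D^7\to\RP^7$ and a homotopy $X\times S^6\times[0,1]\to Z$ over $S^6$, starting at the map determined by the boundary values. Lift the homotopy through $q$, using (b). We get a map to $\RP^7$ defined on $X\times(D^7\times\{0\}\cup S^6\times[0,1])$. This is a retract of $X\times D^7\times[0,1]$, so the map extends, which solves the problem.

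Circle bundles over $S^6$ are trivial, so any section of $Z$ lifts through $q$ to give a map $S^6\to\RP^7$. This extends over $D^7$ because $\pi_6\RP^7=0$. Hence $\rho$ is onto.
\end{proof}

We now determine the fiber $F=\rho^{-1}(\Jcn)$. Octonion multiplication descends to $\RP^7$, so elements of $E$ can be multiplied pointwise. For $\theta\in\Map(S^6,\R)$ define $e_\theta\in E$ by
$$
e_\theta(tp)=[e^{t\theta(p)p}].
$$
This depends continuously on $\theta$. By \eqref{exp} we have $e_\theta(e_\phi u)=e_{\theta+\phi}u$, and $e_0u=u$.

Lifting to $S^7$ identifies the space of those $g\in E$ which send $S^6$ to $[1]$ with $\Omega^7S^7$. Its path components are indexed by the degree of the lift $D^7/S^6\to S^7$, and $\Omega^7_0S^7$ denotes the component of degree zero. Degrees add under pointwise multiplication, since two such maps can be deformed to equal $[1]$ on complementary half-balls. The constant function $\pi$ gives an element $e_\pi\in\Omega^7S^7$, with lift
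$$
tp\mapsto-(\cos\pi t+p\sin\pi t).
$$
These are polar coordinates on $S^7$, so the lift is a homeomorphism $D^7/S^6\to S^7$. Choosing orientations suitably, we conclude that
\begin{equation}\label{degree}
\deg(e_\pi g)=\deg g+1\qquad(g\in\Omega^7S^7).
\end{equation}

\begin{lemma}\label{fiber}
The map
$$
\Map(S^6,\R)\times\Omega^7_0S^7\to F,\qquad(\theta,g)\mapsto e_\theta g
$$
is a homeomorphism.
\end{lemma}

\begin{proof}
By Proposition \ref{circle}, a map $u\in E$ lies in $F$ exactly when its boundary values have the form
$$
u(p)=[e^{\alpha(p)p}]\qquad\text{for some }\alpha\in\Map(S^6,\R/\pi\Z),
$$
and $\alpha$ is then unique and depends continuously on $u$. In particular $e_\theta g\in F$.

Given $u\in F$, the equation $u=e_\theta g$ forces $g=e_{-\theta}u$, and this $g$ lies in $\Omega^7S^7$ if and only if $\theta$ is a lift of $\alpha$ to $\R$. Since $S^6$ is simply connected, lifts exist and form a single coset of $\pi\Z$. Replacing $\theta$ by $\theta-\pi$ replaces $g$ by $e_\pi g$. By \eqref{degree}, exactly one lift gives $\deg g=0$. Our map is thus a continuous bijection.

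As $u$ varies in a small neighborhood in $F$, the lift $\theta$ can be continued so as to vary continuously with $u$. Then $e_{-\theta}u$ varies continuously too, and its degree stays zero. So the inverse is continuous.
\end{proof}

\begin{thm}[{\cite[Theorem 3.6]{FGM}}]\label{main}
There is a homotopy fiber sequence
$$
\Omega^7_0S^7\to\RP^7\xrightarrow{\ j\ }\JJ(S^6).
$$
\end{thm}

\begin{proof}
Since $j=\rho\circ c$ with $c$ a homotopy equivalence, Lemma \ref{fibration} and (c) show that the homotopy fiber of $j$ is homotopy equivalent to $F$. The vector space $\Map(S^6,\R)$ is contractible, so by Lemma \ref{fiber} the inclusion $\Omega^7_0S^7\subset F$ is a homotopy equivalence.
\end{proof}

The explicit form of this equivalence yields a little more. Let $Y$ be the universal cover of $\Omega^6S^7$.

\begin{cor}\label{split}
There is a weak homotopy equivalence $\RP^7\times Y\to\JJ(S^6)$ which restricts to $j$ on the first factor. Consequently $j$ induces isomorphisms on $\pi_1\cong\Z/2$ and on rational homotopy groups, and
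$$
\pi_k\JJ(S^6)\cong\pi_k(S^7)\oplus\pi_{k+6}(S^7)\qquad(k\ge2).
$$
\end{cor}

\begin{proof}
Fix $i\in S^6$, and identify $\Omega^6S^7$ with the space of maps $f\colon S^6\to\RP^7$ such that $f(i)=[1]$. The space $E_0=\{u\in E: u(i)=[1]\}$ is contractible, and restriction to $S^6$ is a fibration $E_0\to\Omega^6S^7$ with fiber $\Omega^7S^7$. It lifts to a based fibration $r\colon E_0\to Y$. The fiber of $r$ is a union of components of $\Omega^7S^7$, and is connected because $\pi_1Y=0$, so it is $\Omega^7_0S^7$. Consider the commutative square
$$
\xymatrix@C=5em{
\RP^7\times E_0\ar[r]^-{(x,u)\mapsto ux}\ar[d]_{\mathrm{id}\times r} & E\ar[d]^{\rho}\\
\RP^7\times Y\ar[r]^-{\mu} & \JJ(S^6)
}
$$
where $\mu(x,y)_p=q(p,f(p)x)$ for $y$ lying over $f$. The top map is a homotopy equivalence, as it restricts to $c$ on $\RP^7$. The map of fibers is the equivalence $\Omega^7_0S^7\subset F$. Both bases are path connected, so $\mu$ is a weak equivalence by the five lemma. Finally, for $k\ge2$ the group $\pi_kY=\pi_{k+6}(S^7)$ is finite, by Serre's theorem that $\pi_m(S^n)$ is finite for $n$ odd and $m>n$ \cite{Se}.
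\end{proof}

\section{The orbit of the canonical structure}

The group $SO(7)$ acts on $\JJ(S^6)$ by $(T\cdot J)_{Tp}(Tv)=T(J_pv)$. It fixes $\Jcn$ precisely along the subgroup preserving octonion multiplication, which is $G_2$. We check that Theorem \ref{main} describes the inclusion of this orbit. This is proved in \cite[Proposition 4.1]{FGM} using triality and the Moufang laws, but \eqref{clifford} is enough.

\begin{prop}\label{orbit}
The map $j$ is an embedding with image $SO(7)\cdot\Jcn\cong SO(7)/G_2$.
\end{prop}

\begin{proof}
If $J^x=J^y$, then Proposition \ref{circle} gives $y\in\langle x,px\rangle$ for every $p\in S^6$. Taking two orthogonal values of $p$ shows that $y=\pm x$. So $j$ is injective, and it is an embedding by compactness.

For $u\in S^6$ define $T_u\in SO(7)$ by $T_uv=2\langle u,v\rangle u-v$. By \eqref{clifford} we have $L_uL_v=L_{T_uv}L_u$ for imaginary $v$. Applying $L_u$ to both sides of \eqref{defJ} therefore gives
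$$
T_u\cdot J^x=J^{ux}.
$$
Every element of $SO(7)$ is a product of an even number of reflections $-T_u$, so the $T_u$ generate $SO(7)$ and $j(\RP^7)$ is invariant. Given $x\in S^7$, choose $u\in S^6$ orthogonal to $x$. Then $w=ux$ is imaginary, since $\langle ux,1\rangle=-\langle x,u\rangle=0$. Hence $T_u\cdot J^x=J^w=T_w\cdot\Jcn$, and $j(\RP^7)$ is a single orbit.
\end{proof}

\end{document}
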